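\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\textup{ex}}

\title{Complete partitions of graphs without exponentially small bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(r,H)$ be the least $k$ such that some $H$-free graph has a partition into $r$ pairwise adjacent parts of size at most $k$. Axenovich and Martin conjectured that the Tur\'an number of $H$ determines the order of this function. We prove their conjecture for $K_{s,t}$ when $s$ is large and $t\geq 4.62^s$, determining $f(r,K_{s,t})$ up to an absolute constant factor. It was previously known for $t>(s-1)!$. As a consequence $\ex(n,K_{s,t})=\Theta(n^{2-1/s})$ in the same range, which improves Bukh's range $t\geq 9^{s+o(s)}$. We also prove the conjecture for theta graphs with many paths and for graphs of every rational Tur\'an exponent, and we prove an approximate form of it for every bipartite graph.
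\end{abstract}

\section{Introduction}

Let $r\geq 2$ and $k\geq 1$ be integers. A partition of the vertices of a graph is \emph{complete} if every two parts are joined by an edge. An \emph{$(r,k)$-graph} is a graph with a complete partition into $r$ parts of size at most $k$. Following Barbanera and Ueckerdt, Axenovich and Martin \cite{AM} studied the function
\[
f(r,H)=\min\{k:\mbox{some $(r,k)$-graph is $H$-free}\}.
\]
It is at most $2$ unless $H$ is bipartite. Write $\ex(n,H)$ for the largest number of edges in an $H$-free graph on $n$ vertices. Counting the edges of an $H$-free $(r,k)$-graph gives the \emph{trivial bound}
\begin{equation}\label{trivial}
\binom r2\leq \ex(rk,H).
\end{equation}
Thus $\ex(n,H)=O(n^\eta)$ implies $f(r,H)=\Omega(r^{2/\eta-1})$. Axenovich and Martin showed that (\ref{trivial}) is tight up to a factor $O(\log r)$ when the upper and lower Tur\'an exponents of $H$ are close to each other, and they proposed the following.

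\begin{conjecture}[Axenovich, Martin \cite{AM}]\label{conj}
For every bipartite graph $H$ containing a cycle there is a constant $c=c(H)$ such that $\ex(rk,H)>cr^2$ implies $f(r,H)\leq k$.
\end{conjecture}

They proved the conjecture for $K_{2,t}$. Byrne, Tait, and Timmons \cite{BTT} proved it for $C_6$, $C_{10}$, and the theta graph $\theta_{3,4}$. By partitioning the projective norm graphs of \cite{ARS}, they also obtained the next result.

\begin{theorem}[Byrne, Tait, Timmons \cite{BTT}]\label{btt}
If $s\geq 2$ and $t>(s-1)!$, then $f(r,K_{s,t})\leq (2+o(1))r^{1/(2s-1)}$.
\end{theorem}

For $s=2$ they found the dependence on $t$ up to a constant factor. Taranchuk and Timmons \cite{TT} later showed that $f(r,C_4)=(1+o(1))r^{1/3}$.

Our main theorem replaces the factorial in Theorem \ref{btt} by an exponential. For large $s$ it also removes the factor $2$ and gives the dependence on both $s$ and $t$.

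\begin{theorem}\label{main}
There is an $s_0$ such that the following holds for all fixed $s\geq s_0$ and $t\geq 4.62^s$, as $r\to\infty$.

\smallskip\noindent
(a) $f(r,K_{s,t})\leq (1+o(1))\,r^{1/(2s-1)}$.

\smallskip\noindent
(b) $(1-o(1))\,(r/t)^{1/(2s-1)}\leq f(r,K_{s,t})\leq (7+o(1))\,(r/t)^{1/(2s-1)}$.
\end{theorem}

Using Theorem \ref{btt} for $s<s_0$, we see that Conjecture \ref{conj} holds for $K_{s,t}$ whenever $s\geq 2$ and $t\geq C\cdot 4.62^s$, where $C$ is an absolute constant.

Bukh \cite{Bukh} proved that $\ex(n,K_{s,t})=\Omega(n^{2-1/s})$ for $t>9^s s^{4s^{2/3}}$, and for large $s$ we know of no wider published range. By (\ref{trivial}), part (a) improves it.

\begin{corollary}
If $s\geq s_0$ and $t\geq 4.62^s$, then $\ex(n,K_{s,t})\geq (\frac12-o(1))n^{2-1/s}$.
\end{corollary}

The proof of Theorem \ref{main} follows the plan of \cite{Bukh}. The vertices come from a random variety on which any $s$ points impose independent conditions on a space of polynomials, and a few equations of high degree make the common neighborhoods finite. Bukh works with all cubics. We work with quadrics together with the cubics in about a tenth of the variables. The main new step is the count of dependent sets for this space (Lemmas \ref{tri} and \ref{circuits}).

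We turn next to powers of rooted graphs. A \emph{rooted graph} is a graph $F$ with a set of roots $R\subsetneq V(F)$. For $S\subseteq V(F)\setminus R$, let $e_F(S)$ be the number of edges meeting $S$. We call $F$ \emph{balanced of density $\rho$} if $e_F(S)\geq\rho|S|$ for all such $S$, with equality for $S=V(F)\setminus R$. The \emph{power} $F^t$ is the union of $t$ copies of $F$ that agree on the roots and are otherwise disjoint. Bukh and Conlon \cite{BC} proved that $\ex(n,F^t)=\Omega(n^{2-1/\rho})$ for large $t$. We show that this bound is attained by graphs with optimal complete partitions.

\begin{theorem}\label{rooted}
If $F$ is balanced of density $\rho>1$ and $t$ is large in terms of $F$, then
\[
f(r,F^t)\leq (1+o(1))\,r^{1/(2\rho-1)}.
\]
\end{theorem}

Hence Conjecture \ref{conj} holds for these $F^t$ whenever the Bukh--Conlon bound is tight. The proof of the rational exponents conjecture \cite[Section 2]{Rational} provides, for each rational $\rho>1$, a balanced bipartite $F$ of density $\rho$ with $\ex(n,F^t)=O(n^{2-1/\rho})$ for every $t$. This gives the following.

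\begin{corollary}
For every rational $\alpha\in(0,1)$ there is a bipartite graph $H$ with $f(r,H)=\Theta(r^\alpha)$ for which Conjecture \ref{conj} holds.
\end{corollary}

The theta graph $\theta_{t,\ell}$ is the $t$th power of a path of length $\ell$ rooted at its ends. The authors of \cite{BTT} asked for the order of $f(r,\theta_{t,\ell})$ when $t$ is large, and for its dependence on $t$. We answer the first question for all $\ell$ and the second for odd $\ell$.

\begin{theorem}\label{theta}
Let $\ell\geq2$ and let $t$ be large in terms of $\ell$. Then $f(r,\theta_{t,\ell})=\Theta(r^{(\ell-1)/(\ell+1)})$. If $\ell$ is odd, there are positive constants $c_\ell$ and $C_\ell$, independent of $t$, such that for all large $r$,
\[
c_\ell\,(r/t)^{\frac{\ell-1}{\ell+1}}\leq f(r,\theta_{t,\ell})\leq C_\ell\,(r/t)^{\frac{\ell-1}{\ell+1}}.
\]
\end{theorem}

We do not prove Conjecture \ref{conj} for arbitrary $H$. Our last result shows that it holds for every $H$ if a small fixed fraction of the pairs of parts may be left unjoined. It also removes the hypothesis on Tur\'an exponents from the logarithmic bound of \cite{AM}.

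\begin{theorem}\label{general}
For every bipartite graph $H$ containing a cycle there is a constant $c=c(H)$ with the following property. If $\lambda\geq1$ and $\ex(rk,H)\geq c\lambda r^2$, then some $H$-free graph has a partition into $r$ parts of size at most $k$ in which all but at most $e^{-\lambda}\binom r2$ pairs of parts are joined by an edge. In particular, $\ex(rk,H)\geq 2cr^2\log r$ implies $f(r,H)\leq k$.
\end{theorem}

Section \ref{elementary} reduces the problem for $K_{s,t}$ to the construction of a single function. The theorems are proved in Section \ref{proofs}, and Section \ref{conclusion} discusses what remains open.

\section{Elementary Bounds}\label{elementary}

The function $f(r,H)$ is nondecreasing in $r$, and the ratio of consecutive primes tends to $1$. It will therefore be enough to give one construction for each large prime.

Let $X$ be a finite set. Call $\gamma:X\times X\to\Z_k$ \emph{$(s,T)$-spread} if, for all distinct $x_1,\dots,x_s\in X$, the map
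\begin{equation}\label{spread}
y\longmapsto\big(\gamma(x_l,y)-\gamma(x_1,y),\ \gamma(y,x_l)-\gamma(y,x_1)\big)_{2\leq l\leq s}
\end{equation}
takes each value at most $T$ times on $X$. The next construction is modeled on the partition of the unitary polarity graph in \cite{TT}.

\begin{proposition}\label{lift}
If there is an $(s,T)$-spread function $\gamma:X\times X\to\Z_k$, then $f(k|X|,K_{s,T+1})\leq k$.
\end{proposition}

\begin{proof}
Take the vertex set $X\times\Z_k\times\Z_k$, and join distinct vertices $(x,a,i)$ and $(y,c,j)$ when
\[
i+c=\gamma(x,y)\quad\mbox{and}\quad j+a=\gamma(y,x).
\]
This relation is symmetric. The sets $\{(x,a)\}\times\Z_k$ form a complete partition, since the equations can always be solved for $i$ and $j$.

Let $(y,c,j)$ be a common neighbor of $s$ distinct vertices $(x_l,a_l,i_l)$. Given this neighbor, $x_l$ determines $a_l$ and $i_l$, so the $x_l$ are distinct. The value of (\ref{spread}) at $y$ is $(i_l-i_1,a_l-a_1)_l$. This leaves at most $T$ choices for $y$, and $y$ determines $c$ and $j$.
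\end{proof}

For the dependence on $t$ we use rounding, in place of the quotients by subgroups used in \cite{Furedi,BTT}.

\begin{proposition}\label{round}
Let $d\geq2$ be an integer and $k=\lceil 2p/d\rceil$. If there is an $(s,T)$-spread function $\gamma:X\times X\to\Z_p$, then there is an $(s,Td^{2s-2})$-spread function $X\times X\to\Z_k$.
\end{proposition}

\begin{proof}
The formula $\pi(a)=\lfloor ka/p\rfloor$ defines a map $\Z_p\to\Z_k$. Fix an integer $z$ and suppose that $\pi(a)-\pi(a')=z$ in $\Z_k$. We may choose integer representatives of $a$ and $a'$ for which this holds in $\Z$. Then $a-a'$ lies in the open interval with center $pz/k$ and length $2p/k\leq d$, so it takes one of at most $d$ values. Each fiber of (\ref{spread}) for $\pi\circ\gamma$ is therefore covered by $d^{2s-2}$ fibers for $\gamma$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{rooted}, \ref{theta}, and \ref{general}}\label{proofs}

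\subsection{Complete bipartite graphs}

Theorem \ref{main} will be deduced from the following result.

\begin{theorem}\label{exists}
For every large $s$ there is an integer $T<4.62^s$ such that, for all large primes $p$, there is an $(s,T)$-spread function $X\times X\to\Z_p$ with $|X|=(1+o(1))p^{2s-2}$.
\end{theorem}

In this subsection $s$ is large and fixed, $q=p^2$ tends to infinity, and implied constants may depend on $s$. Put
\[
b_1=\lceil 1.89s\rceil,\quad b_2=\lceil s/5\rceil,\quad h=\lceil 2s^{2/3}\rceil,\quad b=b_1+b_2+h,\quad D=4s^2,
\]
and let $T=2^{b_1}3^{b_2}D^{2h}$. Since $2^{1.89}3^{0.2}=4.617\ldots$ and $D^{2h}$ is subexponential in $s$, we have $T<4.62^s$.

Divide the coordinates of $\F_q^b$ into $b_1$ \emph{quadratic} coordinates of weight $1/2$, $b_2$ \emph{cubic} coordinates of weight $1/3$, and $h$ \emph{light} coordinates of weight $1/D$. The weight of a monomial is the sum of the weights of its factors. Let $\mathcal P$ be the $\F_q$-span of the monomials of weight at most $1$, and let $\mathcal Q\supseteq\mathcal P$ be the space of all polynomials of degree at most $D$. Then $\mathcal P$ contains all polynomials of degree at most $2$, all cubics in the cubic coordinates, and the first $D$ powers of each light coordinate.

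For $x\in\F_q^b$, let $\phi(x)$ be the column vector of the values at $x$ of the monomials in $\mathcal P$. A set of points is \emph{independent} if its vectors $\phi(x)$ are linearly independent, and a \emph{circuit} is a minimal dependent set. A uniformly random member of $\mathcal P$ or $\mathcal Q$ takes independent uniform values on an independent set. Any three points are independent, so a circuit has at least four points.

We count circuits by means of bilinear forms. Fix $c\in(\F_q^*)^m$ and give $\F_q^m$ the nondegenerate form $\langle u,v\rangle=\sum_l c_lu_lv_l$. Products of vectors are taken coordinatewise. Borrowing a term from quantum coding \cite{BH}, call a subspace $U$ \emph{triorthogonal} if $\langle uv,w\rangle=0$ for all $u,v,w\in U$.

\begin{lemma}\label{tri}
Let $a\leq m\leq s$ and $\tau=\lceil\sqrt m\,\rceil$. The number of triorthogonal subspaces of $\F_q^m$ of dimension $a$ is $O(q^{am/2-a^2+2\tau m})$.
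\end{lemma}

\begin{proof}
For a basis $u_1,\dots,u_a$ of a subspace $U$, let $U_j$ be the span of $u_1,\dots,u_j$, and let $S_j$ be the span of all products of two elements of $U_j$. Call the basis \emph{generic} if
\[
\dim (U_j|_A)=\min\{j,\dim (U|_A)\}
\]
for every $j\leq a$ and every set $A$ of coordinates. A random $a$-tuple of elements of $U$ is a generic basis with probability $1-O(1/q)$, so $U$ has at least $q^{a^2}/2$ generic bases. It suffices to show that only $O(q^{am/2+2\tau m})$ sequences are generic bases of triorthogonal subspaces.

Call an index $j$ \emph{exceptional} if $j\leq\tau$ or $\dim S_j-\dim S_{j-1}\geq\tau$. There are at most $\tau+m/\tau\leq2\tau$ exceptional indices. Fix the set of them, in one of $O(1)$ ways, and choose $u_1,\dots,u_a$ in order. At an exceptional index there are at most $q^m$ choices. Suppose that $j$ is not exceptional and put $\sigma=\dim S_{j-1}$. We bound the number of choices for $u_j$ in two ways.

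First, triorthogonality gives $u_j\in S_{j-1}^\perp$, so there are at most $q^{m-\sigma}$ choices.

Second, the linear map $U_\tau\to S_j/S_{j-1}$ sending $w$ to $wu_j$ has a nonzero kernel. So $wu_j\in S_{j-1}$ for some nonzero $w\in U_\tau$. Let $A$ be the set of coordinates where $w$ vanishes. Then $\dim(U_\tau|_A)<\tau$, and genericity forces $U|_A=U_\tau|_A$. The vector $u_j$ is determined by
\[
w\in U_\tau,\qquad wu_j\in S_{j-1},\qquad u_j|_A\in U_\tau|_A,
\]
so there are at most $q^{\sigma+2\tau}$ choices.

The smaller of the two bounds is at most $q^{m/2+\tau}$. The number of sequences is therefore $O(q^{a(m/2+\tau)+\tau m})$, and $a\leq m$ finishes the proof.
\end{proof}

We also need a standard count \cite[Section 9.4]{BCN}. For a nondegenerate symmetric form on $\F_q^n$ with $q$ odd, all maximal totally isotropic subspaces have the same dimension $\nu$, where $\epsilon=n-2\nu\in\{0,1,2\}$. Their number is
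\begin{equation}\label{isotropic}
\prod_{i=0}^{\nu-1}(q^{i+\epsilon}+1)=O(q^{n^2/8+n/4}).
\end{equation}

\begin{lemma}\label{circuits}
For $4\leq m\leq s$, the number of circuits of size $m$ in $\F_q^b$ is $o(q^{L})$, where
\[
L=(b-s+1)(m-1)+s-1=b(m-1)-(s-1)(m-2).
\]
\end{lemma}

\begin{proof}
A circuit $x_1,\dots,x_m$ satisfies $\sum_l c_l\phi(x_l)=0$ for some $c\in(\F_q^*)^m$. There are fewer than $q^m$ choices for $c$. For $1\leq i\leq b$, let $v_i\in\F_q^m$ list the $i$th coordinates of the $m$ points. These vectors determine the circuit. Since $\mathcal P$ contains all quadrics, $\langle v_i,v_j\rangle=0$ for all $i$ and $j$. So all the $v_i$ lie in a maximal totally isotropic subspace $W$, and $\dim W\leq m/2$.

Suppose first that $m\leq s/3$. Choosing $c$, then $W$, and then the $v_i$, we find by (\ref{isotropic}) that there are $O(q^E)$ circuits, where $E=m(m+10)/8+bm/2$. For $m\geq4$ we have $m(m+10)\leq(m-2)(m+24)$. As $b\geq2.09s$ and $s$ is large,
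\[
E-L\leq(m-2)\Big(\frac{m+24}{8}-\frac b2+s\Big)\leq(m-2)\Big(\frac{s}{24}+3-0.045s\Big)<0.
\]

Now suppose that $s/3<m\leq s$. The $b_2$ vectors $v_i$ belonging to cubic coordinates span a subspace $U\subseteq W$, and $U$ is triorthogonal because $\mathcal P$ contains the cubics in these coordinates. Fix $a=\dim U$. The quotient $W/U$ is a maximal totally isotropic subspace of the nondegenerate space $U^\perp/U$, which has dimension $m-2a$. Choose in turn $c$, the space $U$, the $b_2$ vectors in $U$, the space $W$, and the other $b-b_2$ vectors in $W$. By Lemma \ref{tri} and (\ref{isotropic}) there are $O(q^E)$ choices, where
\begin{align*}
E&=m+\Big(\frac{am}2-a^2+2\tau m\Big)+ab_2+\Big(\frac{(m-2a)^2}{8}+\frac m4\Big)+\frac{(b-b_2)m}{2}\\
&=\frac{m^2}8+\Big(ab_2-\frac{a^2}2\Big)+\frac{(b-b_2)m}2+2\tau m+\frac{5m}4.
\end{align*}
We have $ab_2-a^2/2\leq b_2^2/2$ and $(b+b_2)/2\geq1.145s+h/2$. So for an absolute constant $C$,
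\begin{align*}
E-L&\leq\frac{m^2}8+\frac{s^2}{50}-0.145sm-\frac{hm}2+Cs^{3/2}\\
&=\frac{(m-s)(m-0.16s)}8-\frac{hm}2+Cs^{3/2}.
\end{align*}
The first term is at most $0$, and $hm/2\geq s^{5/3}/3$. Thus $E<L$ when $s$ is large.
\end{proof}

The next lemma bounds the common neighborhoods. Varieties are affine and are taken over $\overline{\F}_q$. We use B\'ezout's inequality in the form that the degrees of the irreducible components of an intersection of varieties sum to at most the product of the degrees of these varieties \cite[Example 12.3.1]{Fulton}.

\begin{lemma}\label{zeros}
Let $P_1,\dots,P_{b-h}\in\mathcal P$ and $Q_1,\dots,Q_h\in\mathcal Q$ be independent and uniformly random. With probability $1-O(q^{-D})$ they have at most $T$ common zeros in $\F_q^b$.
\end{lemma}

\begin{proof}
We first show that, with the stated probability, every common zero in $\F_q^b$ is an isolated point of the zero set over $\overline{\F}_q$.

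If $j$ monomials of $\mathcal P$ are linearly independent as functions on a variety $V$, then a random member of $\mathcal P$ vanishes on $V$ with probability at most $q^{-j}$. The same holds for $\mathcal Q$. On an irreducible variety $V$, some $\dim V$ coordinates are algebraically independent. This gives the following bounds on the probability of vanishing on an irreducible $V$:
\begin{enumerate}
\item[(i)] $q^{-D}$ for $P_i$, if some light coordinate is nonconstant on $V$;
\item[(ii)] $q^{-h^2/2}$ for $P_i$, if $\dim V>h$;
\item[(iii)] $q^{-D}$ for $Q_i$, if $\dim V>0$.
\end{enumerate}

Let $V_0$ be an irreducible variety of bounded degree, and let $R_1,\dots,R_n$ be either the list of the $P_i$ or the list of the $Q_i$. A \emph{chain} is a sequence $V_0\supseteq\dots\supseteq V_n$ in which $V_i$ is an irreducible component of $V_{i-1}\cap\{R_i=0\}$. It \emph{stalls} at step $i$ if $R_i$ vanishes on $V_{i-1}$. At every other step the dimension drops. Each irreducible subvariety of $V_0$ on which all the $R_i$ vanish lies in the last member of some chain. By B\'ezout's inequality there are $O(1)$ ways to continue a chain at each step. Exposing the $R_i$ one at a time, we obtain the following fact. If each $R_i$ vanishes on each member of a fixed family of varieties with probability at most $\beta$, then the expected number of chains within that family that stall at least $j$ times is $O(\beta^j)$.

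Suppose that a component $V$ of $\{P_1=\dots=P_{b-h}=0\}$ has dimension greater than $h$ and contains a point of $\F_q^b$. If some light coordinate is nonconstant on $V$, then a chain that starts at the whole space and contains $V$ stalls at least once. By (i) this has probability $O(q^{-D})$. Otherwise $V$ lies in one of the $q^h$ affine subspaces of dimension $b-h$ obtained by giving the light coordinates values in $\F_q$. A chain that starts at this subspace and contains $V$ stalls at least $h+1$ times. By (ii) this has probability
\[
O(q^{h-(h+1)h^2/2})=O(q^{-h^3/2})=O(q^{-D}).
\]
So we may fix the $P_i$ and assume that all components meeting $\F_q^b$ have dimension at most $h$. There are $O(1)$ of them, each of bounded degree. By (iii), with probability $1-O(q^{-D})$ the polynomials $Q_1,\dots,Q_h$ have finitely many common zeros on each. This proves that the zeros in $\F_q^b$ are isolated.

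To count them, choose $\alpha\in\overline{\F}_q\setminus\F_q$ and replace each coordinate of weight $\omega$ by $\xi^{6D\omega}+\alpha$, with a new variable $\xi$ for each coordinate. The exponents $6D\omega$ are integers not divisible by $p$. Hence each zero in $\F_q^b$ has exactly $(6D)^b/(2^{b_1}3^{b_2}D^h)$ preimages, and these are isolated zeros of the new system. The $P_i$ now have degree at most $6D$, and the $Q_i$ have degree at most $6D^2$. By B\'ezout's inequality the new system has at most $(6D)^bD^h$ isolated zeros. The original system therefore has at most $2^{b_1}3^{b_2}D^{2h}=T$ zeros in $\F_q^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
Let $Y\subseteq\F_q^b$ be the common zero set of $b-h-s+1$ random members of $\mathcal P$ and $h$ random members of $\mathcal Q$, all independent and uniform. Each point lies in $Y$ with probability $q^{-(b-s+1)}$, and these events are pairwise independent. By Chebyshev's inequality, $|Y|=(1+o(1))q^{s-1}$ with probability $1-o(1)$.

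A circuit of size $m$ contains $m-1$ independent points, so it lies in $Y$ with probability at most $q^{-(b-s+1)(m-1)}$. By Lemma \ref{circuits} and Markov's inequality, with probability $1-o(1)$ the set $Y$ contains $o(q^{s-1})$ circuits of size at most $s$. Deleting a point from each leaves a set $X$ of size $(1+o(1))p^{2s-2}$ in which any $s$ points are independent.

Write $\bar z=z^p$ for $z\in\F_q$, and let $N=\dim\mathcal P$. Independently of $Y$, choose a uniformly random $N\times N$ Hermitian matrix $M$ over $\F_q$, and put
\[
g(x,y)=\overline{\phi(x)}^{\,\top}M\phi(y).
\]
Then $g(y,x)=\overline{g(x,y)}$, and $g(x,\cdot)\in\mathcal P$ for each $x$.

Fix independent points $x_1,\dots,x_s\in\F_q^b$. In a basis of $\F_q^N$ beginning with $\phi(x_1),\dots,\phi(x_s)$, the polynomials $g(x_l,\cdot)$ correspond to the first $s$ rows of a uniformly random Hermitian matrix. So this $s$-tuple of polynomials is uniform on a subset of $\mathcal P^s$ of size $p^{s^2}q^{s(N-s)}=q^{-s^2/2}|\mathcal P|^s$. Any event is thus at most $q^{s^2/2}$ times as likely as it would be if the tuple were uniform on $\mathcal P^s$.

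Fix also $z_2,\dots,z_s\in\F_q$. For a uniform tuple, the $s-1$ polynomials $g(x_l,\cdot)-g(x_1,\cdot)-z_l$ would be independent and uniform in $\mathcal P$. Apply Lemma \ref{zeros} to these together with the polynomials defining $Y$. It follows that the system
\begin{equation}\label{system}
g(x_l,y)-g(x_1,y)=z_l\qquad(2\leq l\leq s)
\end{equation}
has more than $T$ solutions $y\in Y$ with probability $O(q^{s^2/2-D})$. There are at most $q^{bs+s}$ choices for the $x_l$ and $z_l$, and $bs+s+s^2/2<D$ because $b\leq3s$. We may therefore fix $X$ and $M$ so that (\ref{system}) has at most $T$ solutions in $X$ for all distinct $x_1,\dots,x_s\in X$ and all $z_2,\dots,z_s$.

Finally, let $\{\mu,\bar\mu\}$ be a normal basis of $\F_q$ over $\F_p$, and let $\gamma(x,y)$ be the coefficient of $\mu$ in $g(x,y)$. Hermitian symmetry gives
\[
g(x,y)=\gamma(x,y)\mu+\gamma(y,x)\bar\mu.
\]
So each fiber of (\ref{spread}) is the solution set of a system (\ref{system}), and $\gamma$ is $(s,T)$-spread.
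\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $t>T$, part (a) follows from Theorem \ref{exists} and Proposition \ref{lift} with $k=p$.

The lower bound in (b) follows from (\ref{trivial}) and the K\H{o}v\'ari--S\'os--Tur\'an bound $\ex(n,K_{s,t})\leq(\frac12+o(1))t^{1/s}n^{2-1/s}$ \cite{KST}.

For the upper bound, let $d\geq1$ be the largest integer with $Td^{2s-2}<t$, and put $\delta=\max\{1,d/2\}$. Apply Proposition \ref{lift}, after Proposition \ref{round} if $d\geq2$. We obtain a $K_{s,t}$-free graph whose parts have size $k=\lceil p/\delta\rceil$, and the number of parts is $k|X|=(1+o(1))\delta^{2s-2}k^{2s-1}$. Hence
\[
f(r,K_{s,t})\leq(1+o(1))\big(r/\delta^{2s-2}\big)^{1/(2s-1)}.
\]
As $d+1\leq3\delta$, we have $t\leq T(3\delta)^{2s-2}\leq7^{2s-1}\delta^{2s-2}$, and (b) follows.
\end{proof}

\subsection{Rooted powers and theta graphs}

We adapt the moment argument of Conlon \cite{Conlon} and of Bukh and Conlon \cite{BC}. In their graphs, random polynomials decide whether two vertices are adjacent. In ours, they choose the endpoints of the edge between two given parts.

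We use the following consequence of the Lang--Weil bound \cite[Section 2]{BC}. Let $W$ and $W'$ be the zero sets in $\F_p^n$ of two systems of polynomials over $\F_p$. Suppose that $n$, the number of polynomials, and their degrees are at most $M$. Then there is a $C=C(M)$ such that, for large $p$, the set $W\setminus W'$ has either at most $C$ or at least $p/2$ points.

\begin{lemma}\label{extensions}
Let $a<b$ be positive integers. Let $\mathcal F$ be a finite family of rooted graphs, each satisfying $e_F(S)\geq\frac ba|S|$ for every set $S$ of non-roots. There is a constant $C$ such that, for every large prime $p$, some $(p^{2b-a},p^a)$-graph has the following property: for each $F\in\mathcal F$, every placement of the roots extends to at most $C$ embeddings of $F$.
\end{lemma}

\begin{proof}
Choose an integer $j$ with $j>2b|V(F)|$, and then an integer $D$ with $D\geq2j|E(F)|$, for all $F\in\mathcal F$. Let $I=\F_p^{2b-a}$. Let $\psi:I\times I\to\F_p^a$ be a map whose coordinates are independent uniformly random polynomials of degree at most $D$. On the vertex set $I\times\F_p^a$, join
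\[
(u,\psi(u,v))\quad\mbox{to}\quad(v,\psi(v,u))\qquad\mbox{for all distinct }u,v\in I.
\]
This is a $(p^{2b-a},p^a)$-graph on $p^{2b}$ vertices, with parts $\{u\}\times\F_p^a$.

The values of $\psi$ at any $D$ points are independent and uniform. So $m\leq D/2$ given pairs of vertices are all edges with probability at most $p^{-2am}$. Indeed, the probability is zero if a pair lies inside a part or if two pairs join the same two parts, and otherwise $2m$ distinct values of $\psi$ are prescribed.

Fix $F\in\mathcal F$ and a placement of its roots, and let $Z$ be the number of embeddings extending it. Consider a sequence of $j$ injections of $V(F)$ extending the placement, whose images contain $v$ non-root vertices in all. If one of the injections sends the set $S$ of non-roots to vertices not used earlier in the sequence, then it requires at least $e_F(S)$ new edges. The sequence thus requires at least $bv/a$ edges, and these are present with probability at most $p^{-2bv}$. There are $O(p^{2bv})$ such sequences, so $\mathbb E Z^j=O(1)$.

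The embeddings form a set $W\setminus W'$ as above. Here $W$ is given by the equations in $\psi$ for the edges of $F$, and $W'$ is the locus where two vertices coincide or two adjacent vertices lie in one part. Therefore
\[
\mathbb P(Z>C)\leq\mathbb P(Z\geq p/2)=O(p^{-j}).
\]
A union bound over $F$ and the at most $p^{2b|V(F)|}$ placements completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rooted}]
Write $\rho=b/a$ and apply Lemma \ref{extensions} to $\{F\}$. For $t>C$ we get $f(p^{2b-a},F^t)\leq p^a$, and $a/(2b-a)=1/(2\rho-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
Consider the graph formed by a trail of length at most $\ell$, rooted at its ends (which may coincide). Let $S$ be a nonempty set of non-roots. The trail enters each vertex of $S$ and finally leaves $S$. Since $|S|\leq\ell-1$, this gives
\[
e_F(S)\geq|S|+1\geq\frac{\ell}{\ell-1}|S|.
\]
In particular the path of length $\ell$ is balanced of density $\ell/(\ell-1)$, and Theorem \ref{rooted} gives the first upper bound. Both lower bounds follow from (\ref{trivial}) and the bound $\ex(n,\theta_{t,\ell})=O_\ell(t^{1-1/\ell}n^{1+1/\ell})$ of Bukh and Tait \cite{BT}.

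Now let $\ell$ be odd. As in \cite{BT}, we blow up a bipartite graph with few short paths. Lemma \ref{extensions}, applied to the trails above, gives a $(p^{\ell+1},p^{\ell-1})$-graph $G$ with at most $C=C(\ell)$ trails of length at most $\ell$ between any two vertices, equal or not. Orient $G$ arbitrarily. Replace each vertex $v$ by two vertices $v^+,v^-$ in the same part, and each arc $uv$ by the edge $u^+v^-$. Paths in the resulting bipartite graph $G'$ correspond to trails in $G$. So any two vertices of $G'$ are joined by at most $C$ paths of length at most $\ell$.

Put $m=\lfloor(t-1)/(C(\ell+1))\rfloor$ and $[m]=\{1,\dots,m\}$. On $V(G')\times[m]$, join $(x,i)$ to $(y,j)$ whenever $xy\in E(G')$. Each part $V$ of $G'$ gives the $m$ parts $V\times\{i\}$. Add one new vertex to each of these $m$ parts, and make the $m$ new vertices a clique. The result is an $(mp^{\ell+1},2p^{\ell-1}+1)$-graph.

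Suppose that it contains $\theta_{t,\ell}$. The added cliques are components with fewer than $t$ vertices, so the copy lies in $V(G')\times[m]$. As $\ell$ is odd, its ends project to distinct vertices $x,y$ of $G'$. The paths of length at most $\ell$ from $x$ to $y$ cover a set $B$ of at most $C(\ell+1)$ vertices. Each of the $t$ paths of the copy projects to a walk containing such a path. It therefore has an edge inside $B\times[m]$, and hence an internal vertex there. This gives $t\leq C(\ell+1)m$, a contradiction. We conclude that $f(r,\theta_{t,\ell})\leq(2+o(1))(r/m)^{(\ell-1)/(\ell+1)}$.
\end{proof}

\subsection{Arbitrary bipartite graphs}

As in \cite{AM}, we bound the degrees by an argument in the style of Erd\H{o}s and Simonovits \cite{ES} and then partition at random. The additional observation is that a small dense subgraph does no harm, because we can take many disjoint copies of it.

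\medskip

\begin{proof}[Proof of Theorem \ref{general}]
For $\lambda=2\log r$ the conclusion says that the partition is complete, so we may assume $\lambda\leq2\log r$. If $k\geq r-1$, a matching is an $H$-free $(r,k)$-graph, so assume $k<r$. The hypothesis gives $k^2\geq c$. By taking $c$ large we may therefore assume that $r$ is large in terms of $H$. The K\H{o}v\'ari--S\'os--Tur\'an bound then gives $k\geq r^{\epsilon}$ for some $\epsilon=\epsilon(H)>0$.

Let $n=rk$ and $N=\lfloor n/2\rfloor$. Among the components of $H$ that have an edge, let $H'$ maximize $\ex(n,H')$. Embedding the components one at a time shows that $\ex(n,H)\leq\ex(n,H')+|V(H)|n$. Also $\ex(n,H')\geq n-1$, since some component contains a cycle, and $\ex(N,H')\geq\ex(n,H')/5$ by averaging. So for large $c$ there is a bipartite $H'$-free graph $G_0$ with $N_0=N$ vertices and at least $dN$ edges, where
\[
d=1200\lambda r^2/N=O(\lambda r/k),\qquad d\geq1.
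\]

Suppose that $G_i\subseteq G_0$ has $N_i$ vertices and at least $dN_i/4^i$ edges. By deleting edges, assume that it has at most $2dN_i$ edges. The set $B$ of its vertices of degree greater than $r$ then has size at most $4dN_i/r$. If at least half of the edges avoid $B$, delete the others and stop. Otherwise, the union of $B$ with a random set of $|B|$ vertices spans on average at least $d|B|/(2\cdot4^i)$ edges. This gives a subgraph $G_{i+1}$ with $N_{i+1}\leq2|B|\leq8dN_i/r$ vertices and at least $dN_{i+1}/4^{i+1}$ edges.

If the process reaches $G_2$, then $N_2\leq64d^2N/r^2=O(\lambda^2r/k)<r$, and it stops there. In every case we obtain a subgraph with $N'\leq N$ vertices, at least $dN'/32$ edges, and maximum degree at most $r$. Let $G$ consist of $\lfloor N/N'\rfloor$ disjoint copies of it. Since $H'$ is connected, $G$ is $H'$-free and hence $H$-free. It has at most $N$ vertices and at least $dN/64\geq18\lambda r^2$ edges.

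Put each vertex of $G$ in one of $r$ parts, independently and uniformly. Fix a bipartition of $G$ and two parts. For each edge, consider the event that its left end lies in the first part and its right end in the second. The expected number of these events that occur is $\mu\geq18\lambda$. Let $\Delta$ be the sum of their joint probabilities over ordered pairs of edges that are equal or share a vertex. The degree bound gives $\Delta\leq3\mu$. By Janson's inequality \cite[Theorem 2.14]{JLR}, the two parts are unjoined with probability at most $\exp(-\mu^2/(2\Delta))\leq e^{-3\lambda}$.

By Markov's inequality, more than $e^{-\lambda}\binom r2$ pairs are unjoined with probability at most $e^{-2}$. Each part has expected size at most $k/2$, so by Chernoff's bound some part has more than $k$ vertices with probability at most $re^{-k/6}=o(1)$. Some partition avoids both events.
\end{proof}

\section{Concluding Remarks}\label{conclusion}

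Conjecture \ref{conj} remains open in general. It cannot be proved by partitioning an arbitrary $H$-free graph with a constant fraction of the extremal number of edges, as the counting argument of Bollob\'as, Catlin, and Erd\H{o}s \cite{BCE} shows. Let $G$ have $n$ vertices and $m\geq n^{1+\epsilon}$ edges, and keep each edge with probability $1/2$. In a partition into $r$ parts with $\binom r2\geq m/c$, at least half of the pairs of parts are joined by at most $2c$ edges of $G$. The partition is therefore complete in the random subgraph with probability at most $(1-4^{-c})^{m/(2c)}=o(n^{-n})$, while there are at most $n^n$ partitions.

It would be interesting to know whether the constant $7$ in Theorem \ref{main} can be replaced by one that tends to $1$ as $t\to\infty$, and whether the theorem holds for some $t$ that is subexponential in $s$. We have also not determined the dependence of $f(r,\theta_{t,\ell})$ on $t$ for even $\ell\geq4$.

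\end{document}
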